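\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmkk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\gm}{\mathbf{G}_m}
\newcommand{\ST}{\overline{\mathrm{ST}}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
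\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}

\begin{document}

\title{Classifying the open substacks of principal bundles with a moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the open substacks of the moduli stack of principal $G$-bundles over a curve that admit a moduli space, schematic or not. The separated moduli spaces are governed by a real parameter that is odd under the opposition involution. In every characteristic we determine all groups, degrees and genera for which the semistable locus contains every open substack with a separated moduli space. It does so in every genus exactly when $G$ has no factor of type $A_n$ $(n\geq 2)$, $D_{2n+1}$ or $E_6$.
\end{abstract}

\maketitle

\section{Introduction}
Among bundles over a curve, only the semistable ones fit into moduli schemes of open families. Once algebraic spaces are allowed, unstable bundles may have moduli spaces too, and even separated ones. One would like to know exactly when this happens, and to have a list of the resulting spaces.

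To be precise, fix a smooth projective connected curve $C$ of genus $g$ and a connected reductive group $G$ over an algebraically closed field $k$. Let $\Bun_G^d$ be the stack of $G$-bundles of degree $d\in\pi_1(G)$. Wei\ss mann and Zhang proved that the semistable locus $\Bun_G^{d,ss}$ contains every open substack with a schematic adequate moduli space \cite[Theorem 2.1]{WZ25}. They showed that ``schematic'' can be replaced by ``separated'' for $\GL_2$ and $g\geq2$, but not for $\GL_3$, $d=2$ and $g\geq3$ \cite[Theorems 4.1 and 5.5]{WZ25}, and they note that their example extends to higher rank. With Fernandez Herrero they later described the separated schematic moduli spaces \cite[Theorem 5.11]{FHWZ24} and, for vector bundles, the universally closed ones \cite[Theorem 1.1]{FHWZ25}. Nothing unstable occurs in either case.

Here we assume neither that the moduli space is a scheme nor that it is compact. Call an algebraic space \emph{Zariski-locally separated} if it is covered by separated open subspaces. This is a common weakening of ``schematic'' and ``separated''. Our first result decides when the theorem of Wei\ss mann and Zhang holds under this weaker hypothesis.

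\begin{thmx}\label{A}
To each simple factor of the adjoint group of $G$, with the degree $\bar d$ induced by $d$, attach the following number.
\[
\begin{array}{l|c|c}
\text{type} & \bar d=0 & \bar d\neq0\\ \hline
A_2 & 5 & 3\\
A_3,\ D_5,\ D_7,\ D_9,\dots & 4 & 3\text{ if }2\bar d=0,\quad 2\text{ otherwise}\\
A_4,\ A_5,\ A_6,\ A_7,\ E_6 & 3 & 2\\
A_n\ (n\geq8) & 2 & 2\\
\text{all other types} & \infty & \infty
\end{array}
\]
In any characteristic, $\Bun_G^{d,ss}$ is the unique maximal open substack of $\Bun_G^d$ with a Zariski-locally separated adequate moduli space if and only if $g$ is smaller than all of these numbers. The same holds with ``separated'' in place of ``Zariski-locally separated''.
\end{thmx}

The table comes from a sharp bound on instability. Let $P_i$ and $\omega_i$, for $i\in I$, be the standard maximal parabolic subgroups and the fundamental weights, and let $i\mapsto i^*$ be the opposition involution. Let $s_i(\cE)$ be the largest $\omega_i$-degree of a $P_i$-reduction of $\cE$. Up to normalization this is the Segre invariant (see \cite{HN01,HZ26}), and $\cE$ is semistable if and only if all $s_i(\cE)\leq0$. For $\GL_n$ we have $r^*=n-r$, and $s_r(\cE)$ is the maximum of $\deg\cF-r\mu(\cE)$ over subbundles $\cF$ of rank $r$. We show in Theorem \ref{bound} that a positive value $a$ of $s_i$ occurs in some open substack with a separated moduli space if and only if
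\[
a<\tfrac12(g-1)\,|\omega_i-\omega_{i^*}|^2 .
\]

Next we list the separated moduli spaces. Let $\theta\in\mathbf R^I$ satisfy $\theta_{i^*}=-\theta_i$. A \emph{$\theta$-degeneration} of a bundle is the associated graded bundle of a $P_i$-reduction of degree exactly $\theta_i$, for some $i$. Let $\Bun_G^{d,\theta}$ consist of the bundles that, together with all their iterated $\theta$-degenerations, satisfy $s_i\leq\theta_i$ for all $i$.

\begin{thmx}\label{B}
Suppose that $k$ has characteristic $0$ or that $G=\GL_n$. Then each $\Bun_G^{d,\theta}$ is an open substack with a separated adequate moduli space $M^\theta$. An open substack of $\Bun_G^d$ admits a separated adequate moduli space if and only if it is the preimage of an open subspace of some $M^\theta$.
\end{thmx}

The parameter $\theta=0$ gives the semistable locus, and it is the only parameter if the opposition involution is trivial. The rank $3$ example of \cite[\S5]{WZ25} belongs to $\theta=(\frac13,-\frac13)$. For $\theta_r$ proportional to $n-2r$, the inequalities $s_r<\theta_r$ are formally the $(l,-l)$-stability of Narasimhan and Ramanan \cite{NR78}.

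Finally we drop all hypotheses on the moduli space. For this we also allow $\theta_i=\theta_{i^*}=\infty$ for some $i$. Call $\cE$ \emph{$\theta$-polystable} if the following three conditions hold: $s_i(\cE)\leq\theta_i$ for all $i$; a $P_i$-reduction has degree $\theta_i$ exactly when its associated graded bundle is isomorphic to $\cE$; and $\cE$ is admissible. Admissibility is an \'etale-local condition independent of $\theta$ (Definition \ref{adm}). For a vector bundle it means that the endomorphism algebra is semisimple (Proposition \ref{gl}).

\begin{thmx}\label{C}
Let $G$ and the characteristic be arbitrary. The bundles that have a parabolic reduction with $\theta$-polystable associated graded bundle are the $k$-points of an open substack $\sV^\theta\subseteq\Bun_G^d$. It admits an adequate moduli space $V^\theta$, which is separated if $\theta$ is finite. An open substack admits an adequate moduli space (resp., a separated one) if and only if it is the preimage of an open subspace of $V^\theta$ for some $\theta$ (resp., some finite $\theta$). There are only finitely many distinct $\sV^\theta$.
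\end{thmx}

For $\GL_n$ and $\theta=(\infty,\dots,\infty)$ this gives the simple bundles. Related finiteness results, in other settings, are due to Bia\l ynicki-Birula \cite{BB98} and Zhang \cite{Zha26}.

\begin{rmkk}
For general $G$ we do not give a numerical description of admissibility. In positive characteristic and for general $G$ we prove that $\Bun_G^{d,\theta}$ is $\Theta$-reductive and S-complete, but not that it equals $\sV^\theta$. Theorems \ref{A} and \ref{C} do not depend on this.
\end{rmkk}

As in \cite{WZ25}, the main tool is the existence theorem of Alper, Halpern-Leistner and Heinloth \cite{AHLH23}. Our Lemmas \ref{lower} and \ref{opp} are versions for principal bundles of the $\Theta$-testing families and opposite filtrations of \cite[\S3]{WZ25}. Lemma \ref{ext} is in the spirit of Heinloth's separatedness criterion \cite[\S2]{Hei17}. The opposition involution plays a role similar to the one it has for proper actions on flag manifolds \cite{KLP18}.

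In \S\ref{s2} we turn the two valuative criteria into conditions on degrees of reductions. In \S\ref{s3} we prove the sharp bound and Theorem \ref{A}. In \S\ref{s4} we prove Theorems \ref{C} and \ref{B}.

\subsection*{Notation}
Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, with Weyl group $W$, longest element $w_0$ and simple roots $\alpha_i$, numbered as in Bourbaki. The $\omega_i$ lie in the rational span of the roots, and $\omega_{i^*}=-w_0\omega_i$. We use the $W$-invariant inner product on this span for which long roots have squared length $2$. For $J\subseteq I$ put $P_J=\bigcap_{i\in J}P_i$, with Levi subgroup $M_J\supseteq T$ and opposite $P_J^-$. We allow $P_\emptyset=G$. The degree of a bundle with respect to a rational character $\chi$ is $\deg_\chi$, and $\deg_i:=\deg_{\omega_i}$. The \emph{degree} of a $P_i$-bundle is $\deg_i$. For a $P_J$-bundle $\cP$, we write $\gr(\cP)$ for the $G$-bundle induced by $P_J\to M_J\subseteq G$. A DVR $R$ over $k$ has fraction field $K$, residue field $\kappa$ and uniformizer $\pi$.

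\section{Existence criteria for principal bundles}\label{s2}
Put $\Theta=[\mathbf A^1/\gm]$ and $\ST_R=[\Spec(R[x,y]/(xy-\pi))/\gm]$, where $x,y$ have weights $1,-1$. A stack is \emph{$\Theta$-reductive} (resp., \emph{S-complete}) if morphisms to it from $\Theta_R-\{0\}$ (resp., $\ST_R-\{0\}$) extend uniquely over the closed point $0$. Since $\Bun_G$ has affine diagonal and $0$ has codimension $2$, an extension with values in $\Bun_G$ is unique if it exists. A stack of finite type is \emph{locally reductive} if every closed point has an \'etale neighbourhood $[\Spec A/H]$ with $H$ reductive that preserves the stabilizer at that point.

\begin{thm}[{\cite[Theorems A, 4.1 and 5.4]{AHLH23}}]\label{ahlh}
Let $\mathscr X$ be a locally reductive stack of finite type over $k$ with affine diagonal.
\begin{enumerate}
\item[(i)] $\mathscr X$ has an adequate moduli space if and only if it is $\Theta$-reductive and has unpunctured inertia. The latter means that over the local base of a versal deformation of a closed point, every connected component of the automorphism group scheme meets the closed fiber.
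\item[(ii)] $\mathscr X$ has a separated adequate moduli space if and only if it is $\Theta$-reductive and S-complete.
\end{enumerate}
In characteristic $0$, part (ii) holds without assuming local reductivity.
\end{thm}

\begin{rmk}\label{nec}
Let $\sU\to U$ be an adequate moduli space of an open substack of $\Bun_G^d$. If $V\to U$ is \'etale and $V$ is affine, then $\sU\times_UV\cong[\Spec A/\GL_N]$ by the proof of \cite[Proposition 3.28]{WZ25}. So Theorem \ref{ahlh} applies over each quasi-compact open subspace of $U$. Hence $\sU$ is $\Theta$-reductive, and it is S-complete if $U$ is separated.
\end{rmk}

\subsection{Parabolic reductions}
We use the following standard facts; see \cite{Hof10b}, \cite[\S2]{Sch15}, \cite[1.F]{Hei17} and \cite[\S1.4]{HL14}.

(a) The degrees of $P_i$-reductions of bundles in $\Bun_G^d$ form the coset $\Lambda_i=\langle\omega_i,d\rangle+\Z$. We have $\Lambda_{i^*}=-\Lambda_i$, because $\omega_i+\omega_{i^*}$ is in the root lattice. For $b\in\Lambda_i$, the stack $\Bun_{M_i}^b$ of $M_i$-bundles over $d$ with $\deg_i=b$ is smooth and irreducible. The corresponding stacks $\Bun^b_{P_i}$ and $\Bun^b_{P_i^-}$ are irreducible and smooth over it. The morphism $p_i:\Bun_{P_i}^b\to\Bun_G^d$ is representable, separated and of finite type. Conjugation by $w_0$ identifies $P_i^-$-reductions with $\deg_i=b$ and $P_{i^*}$-reductions of degree $-b$.

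(b) For a connected scheme $S$, a morphism $\Theta\times S\to\Bun_G$ is the same as a dominant cocharacter $\xi$ and a $P_J$-bundle $\cP$ on $C\times S$, where $J=\{i:\langle\alpha_i,\xi\rangle>0\}$. It sends $1$ to the induced $G$-bundle and $0$ to $\gr(\cP)$.

(c) Fix $m>0$ such that all $m\omega_i$ are characters. Let $V_i$ be the Weyl module of highest weight $m\omega_i$, with highest weight vector $v_i$ and dual coordinate $v_i^*$. A $P_i$-reduction of $\cE$ of degree $b$ is the same as a line subbundle of degree $mb$ of the associated bundle $V_{i,\cE}$ that lies in the cone over $G/P_i\subseteq\mathbf P(V_i)$. We call it the \emph{Pl\"ucker line}.

\begin{lem}\label{spec}
The function $s_i$ is upper semicontinuous, and $p_i:\Bun^b_{P_i}\to\Bun_G^d$ is proper over the open substack $\{s_i\leq b\}$.
\end{lem}
\begin{proof}
Let $\cE\in\Bun_G^d(R)$, and let a reduction of $\cE_K$ of degree $b$ be given. The saturation $\cL\subseteq V_{i,\cE}$ of its Pl\"ucker line is invertible, as $C_R$ is a regular surface, and $\cL_\kappa\to V_{i,\cE_\kappa}$ is injective. The saturation of $\cL_\kappa$ defines a reduction of $\cE_\kappa$ of degree $\geq b$. If this degree equals $b$, then $\cL$ is a subbundle and the given reduction extends over $R$.

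Over a quasi-compact open substack $s_i$ is bounded above by (c), so $\{s_i\geq b\}$ is constructible there by (a). We have just seen that it is stable under specialization, and we have checked the valuative criterion for $p_i$.
\end{proof}

\begin{lem}\label{lower}
Let $\cE\in\Bun_G^d(k)$ have a $P_i$-reduction of degree $b$. Then there are a family $(\cE_s)_{s\in\mathbf A^1}$ with $\cE_0=\cE$ and a $P_i$-reduction of degree $b-1$ over $s\neq0$ that does not extend over $s=0$.
\end{lem}
\begin{proof}
Trivialize the given reduction on an open subset $C'\subseteq C$ carrying a function $z$ whose divisor on $C'$ is a single point $x$. Let $u:\mathbf G_a\to G$ be the root subgroup of $-\alpha_i$. Define $\cE_s$ by gluing $\cE|_{C-x}$ to the trivial bundle on $C'$ via $u(s/z)$. The family has a $P_i$-reduction over $(C-x)\times\mathbf A^1$. On $C'$, the generator $v_i$ of the original Pl\"ucker line $\cL$ becomes
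\[
u(s/z)v_i=\sum_{l=0}^m(s/z)^le_l,\qquad e_l\in V_i,\quad e_m\neq0 .
\]
So for $s\neq0$ the reduction extends over $x$ with Pl\"ucker line $\cL(-mx)$, and it has degree $b-1$. An extension over $s=0$ would agree with the given reduction on $C-x$, hence on $C$. This is impossible, as the degree is locally constant.
\end{proof}

\begin{defn}\label{par}
A \emph{parameter} is an element $\theta\in(\mathbf R\cup\{\infty\})^I$ such that for each $i$ either $\theta_i=\theta_{i^*}=\infty$ or $\theta_{i^*}=-\theta_i\in\mathbf R$. It is \emph{finite} if it lies in $\mathbf R^I$. Let $\Bun^{\leq\theta}\subseteq\Bun_G^d$ be the open substack where $s_i\leq\theta_i$ for all $i$.

A $P_J$-reduction $\cP$ of $\cE$ is \emph{tight} if $\deg_i\cP=\theta_i$ for all $i\in J$, and \emph{split} if $\gr(\cP)\cong\cE$. An open substack $\sU\subseteq\Bun^{\leq\theta}$ is \emph{of type $\theta$} if, for all its geometric points,
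\begin{enumerate}
\item[(T1)] every tight reduction $\cP$ has $\gr(\cP)\in\sU$, and
\item[(T2)] every split reduction is tight.
\end{enumerate}
\end{defn}

Condition (T2) says equivalently that every $P_J$-bundle $\cP$ with $\gr(\cP)\in\sU$ is tight. So both conditions compare open substacks of $\Bun_{P_J}$ and can be checked on $k$-points. They can also be checked for maximal parabolic subgroups alone. For (T1), this is because $\gr(\cP)$ is obtained by taking $\gr$ for each $P_i$, $i\in J$, in turn.

If $\cE$ has a split $P_i$-reduction of degree $b$, then it has an $M_i$-reduction of degree $b$, and hence a split $P_{i^*}$-reduction of degree $-b$. Therefore \emph{(T2) is automatic for finite $\theta$}.

\begin{lem}\label{open}
Let $\theta$ be finite. Then $\Bun^{\leq\theta}$ is quasi-compact, and $\Bun_G^{d,\theta}$ is open. It is the largest open substack of type $\theta$.
\end{lem}
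\begin{proof}
The Harder--Narasimhan reduction of a point of $\Bun^{\leq\theta}$, say to $P_J$, has $0<\deg_i\leq\theta_i$ for $i\in J$. So $\Bun^{\leq\theta}$ meets finitely many Harder--Narasimhan strata, and these are quasi-compact \cite[\S2]{Sch15}.

Let $Z_0$ be the complement of $\Bun^{\leq\theta}$. Put $Z_{n+1}=Z_n\cup\bigcup_ip_i(\gr^{-1}Z_n)$, where $i$ runs over the indices with $\theta_i\in\Lambda_i$ and the preimage is taken in $\Bun_{P_i}^{\theta_i}$. Each $Z_n$ is closed by Lemma \ref{spec}, and $\bigcup_n Z_n$ is the complement of $\Bun_G^{d,\theta}$. A $\theta$-degeneration that changes the isomorphism class is a proper specialization, so it raises $\dim\Aut$. As $\dim\Aut$ is bounded on $\Bun^{\leq\theta}$, the sequence $Z_n$ is stationary. The last assertion holds by definition.
\end{proof}

\subsection{$\Theta$-reductivity}
\begin{prop}\label{theta}
An open substack $\sU\subseteq\Bun_G^d$ is $\Theta$-reductive if and only if it is of type $\theta$ for some parameter $\theta$.
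\end{prop}
\begin{proof}
\textsc{If part}: A morphism $\Theta_R-\{0\}\to\sU$ gives $\cE\in\sU(R)$ and a $P_J$-reduction of $\cE_K$ with $\gr$ in $\sU$. This reduction is tight by (T2). It extends over $R$ by Lemma \ref{spec}, since $G/P_J$ is closed in $\prod_{i\in J}G/P_i$. The resulting morphism $\Theta_R\to\Bun_G$ sends $0$ into $\sU$ by (T1).

\textsc{Only if part}: Suppose some point of $\sU$ has a split $P_i$-reduction of degree $b$. Then $\gr^{-1}(\sU)$ is open and dense in $\Bun_{P_i}^b$. Any $k$-point $\cP$ of $p_i^{-1}(\sU)$ is therefore the special fiber of a family over a DVR with generic fiber in $\gr^{-1}(\sU)$. The associated morphism $\Theta_R\to\Bun_G$ sends $\Theta_R-\{0\}$ into $\sU$, so $\gr(\cP)\in\sU$. Thus
\begin{equation}\label{incl}
p_i^{-1}(\sU)\subseteq\gr^{-1}(\sU)\quad\text{in }\Bun_{P_i}^b .
\end{equation}

We claim that $s_i\leq b$ on $\sU$. Otherwise, by repeated use of Lemma \ref{lower}, some point of $\sU$ has a reduction of degree exactly $b+1$. One more use gives $\cE\in\sU(R)$ and a reduction of $\cE_K$ of degree $b$ that does not extend. By \eqref{incl} this is a morphism $\Theta_R-\{0\}\to\sU$ without an extension, a contradiction.

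In particular $b$ is unique. Put $\theta_i=b$, and put $\theta_i=\infty$ if no point of $\sU$ has a split $P_i$-reduction. By the discussion after Definition \ref{par}, this is a parameter and $\sU$ is of type $\theta$.
\end{proof}

\subsection{S-completeness}
\begin{lem}\label{opp}
Let $\sU\subseteq\Bun_G^d$ be open and S-complete. Suppose that two $k$-points of $\sU$ have reductions $\cP^+$ to $P_i$ and $\cP^-$ to $P_i^-$, respectively, with the same Levi quotient $\cF$. Then $\gr(\cP^+)\in\sU$.
\end{lem}
\begin{proof}
Cover $C$ by two affine open subsets. On each of them $\cP^\pm$ is induced from $\cF$. So $\cP^\pm$ is glued by a section $u^\pm$, over the intersection, of the $\cF$-twist of the unipotent radical. Let $\xi$ be a dominant cocharacter defining $P_i$. Then
\[
u(x,y)=\big(\xi(x)u^+\xi(x)^{-1}\big)\cdot\big(\xi(y)^{-1}u^-\xi(y)\big)
\]
is regular on $\mathbf A^2$ and satisfies $u(tx,t^{-1}y)=\xi(t)u(x,y)\xi(t)^{-1}$. Gluing by it gives a morphism $[\mathbf A^2/\gm]\to\Bun_G$ that sends $(1,0)$ and $(0,1)$ to the two given points and the origin to $\gr(\cP^+)$. Pull it back to $\ST_{k[[\pi]]}$. The complement of $0$ maps into the open substack $\sU$, and hence so does $0$.
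\end{proof}

The next lemma is where the condition $\theta_{i^*}=-\theta_i$ produces separatedness.

\begin{lem}\label{ext}
Let $\theta$ be finite, let $\cE,\cE'\in\Bun^{\leq\theta}(R)$, and let $\phi:\cE'_K\to\cE_K$ be an isomorphism. Then the corresponding morphism $\ST_R-\{0\}\to\Bun_G$ extends to $\ST_R$, and $0$ maps to $\gr$ of a tight reduction of $\cE_\kappa$. If $s_i(\cE_\kappa)<\theta_i$ for all $i$, then $\xi(\pi)\phi$ extends to an isomorphism $\cE'\to\cE$ for some central cocharacter $\xi$.
\end{lem}
\begin{proof}
An extension of the $G$-torsor to $C\times\ST_R$ must be the spectrum of the pushforward of its coordinate algebra. Its existence can therefore be checked fpqc-locally on $C_R$. In particular, keeping the uniformizer, we may assume that $R$ is complete and $\kappa$ is algebraically closed. Then $\cE$ and $\cE'$ are Zariski-locally trivial \cite[Theorem 2]{DS95}.

Let $O$ be the completed local ring of $C_R$ at the generic point of $C_\kappa$. In trivializations, the Cartan decomposition gives $\phi=k_1\xi(\pi)^{-1}k_2$ with $k_1,k_2\in G(O)$ and $\xi$ dominant. Put $J=\{i:\langle\alpha_i,\xi\rangle>0\}$ and $P=P_J$. Modulo $\pi$, the cosets $k_1P$ and $k_2^{-1}P^-$ define a $P$-reduction $\cP$ of $\cE_\kappa$ and a $P^-$-reduction $\cP'$ of $\cE'_\kappa$, first generically and then on all of $C_\kappa$.

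For $i\in J$ consider
\[
\psi_i=\pi^{\langle m\omega_i,\xi\rangle}\phi:\ V_{i,\cE'}\longrightarrow V_{i,\cE}.
\]
All weights of $V_i$ other than $m\omega_i$ are $\leq m\omega_i-\alpha_i$. So $\psi_i$ is integral over $O$ and reduces there to $k_1v_i\otimes v_i^*k_2$. Hence $\psi_i$ is regular on $C_R$, and on $C_\kappa$ it factors as
\[
V_{i,\cE'_\kappa}\twoheadrightarrow\cL'_i\xrightarrow{\ \neq0\ }\cL_i\hookrightarrow V_{i,\cE_\kappa},
\]
where $\cL_i'$ and $\cL_i$ are the line bundles attached to $\cP'$ and $\cP$ by $m\omega_i$. By (a),
\[
\deg\cL_i\leq m\theta_i=-m\theta_{i^*}\leq\deg\cL_i' .
\]
So $\cL_i'\to\cL_i$ is an isomorphism and $\cP$ is tight.

Let $A$ be the local ring of $C_R$ at a closed point $x$. Choose trivializations over $A$ that are compatible with $\cP$ and $\cP'$ at $x$. Then $v_i^*(\psi_iv_i)\in A^\times$ for all $i\in J$. Let $N$ and $N^-$ be the unipotent radicals of $P$ and $P^-$. The big cell $\Omega=N^-\times P\subseteq G$ is the locus where the functions $\gamma\mapsto v_i^*(\gamma v_i)$, $i\in J$, are invertible. Thus $\phi\in\Omega(A[1/\pi])$. Also $k_1,k_2\in\Omega(O)$, since
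\[
v_i^*(\psi_iv_i)\equiv v_i^*(k_1v_i)\,v_i^*(k_2v_i)\pmod\pi .
\]
Write $k_1=n^-ln$ with $n^-\in N^-(O)$, $l\in M_J(O)$ and $n\in N(O)$. Then
\[
\phi=n^-l\,\xi(\pi)^{-1}n'k_2,\qquad n':=\xi(\pi)n\xi(\pi)^{-1}\equiv1\pmod\pi .
\]
We have $n'k_2\in\Omega(O)$, and conjugation by $l\xi(\pi)^{-1}$ maps $N^-(O)$ into itself. Therefore $\phi\in N^-(O)\xi(\pi)^{-1}P(O)$. The decomposition in $\Omega$ is unique and $A[1/\pi]\cap O=A$, so
\[
\phi\in N^-(A)\,\xi(\pi)^{-1}P(A).
\]
Thus $\phi=\xi(\pi)^{-1}$ in suitable trivializations near $x$. There our torsor is pulled back from $\mathrm B\gm$, so it extends.

The two axes of $\ST_R$ now give reductions of $\cE_\kappa$ and $\cE'_\kappa$ to opposite parabolic subgroups, with a common Levi quotient that induces the image of $0$. As above, (a) and $\theta_{i^*}=-\theta_i$ force the first reduction to be tight. Finally, if all $s_i(\cE_\kappa)<\theta_i$, then $J=\emptyset$ because $\cP$ is tight. So $\xi$ is central and $\xi(\pi)\phi\in G(A)$ for every $x$.
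\end{proof}

\begin{prop}\label{S}
An open substack $\sU\subseteq\Bun_G^d$ is $\Theta$-reductive and S-complete if and only if it is of type $\theta$ for some finite parameter $\theta$.
\end{prop}
\begin{proof}
\textsc{If part}: Combine Proposition \ref{theta}, Lemma \ref{ext} and (T1).

\textsc{Only if part}: We may assume $\sU\neq\emptyset$. It is of some type $\theta'$ by Proposition \ref{theta}. Let $D_i\subseteq\Lambda_i$ be the non-empty set of degrees of $P_i$-reductions of points of $\sU$. By Lemma \ref{lower} we have $D_i-1\subseteq D_i$.

Suppose $b\in D_i$ and $-b\in D_{i^*}$. The preimages of $\sU$ in $\Bun^b_{P_i}$ and $\Bun^b_{P_i^-}$ have non-empty open images in the irreducible stack $\Bun^b_{M_i}$, so these images meet. Lemma \ref{opp} and (T2) then give $b=\theta'_i=\max D_i$.

It follows that $b+b'\leq0$ for all $b\in D_i$ and $b'\in D_{i^*}$. Indeed, otherwise $-b'$ would be a non-maximal element of $D_i$ whose negative lies in $D_{i^*}$. So $\lambda_i=\max D_i$ exists and $\lambda_i+\lambda_{i^*}\leq0$, with equality only if $\lambda_i=\theta_i'$. Put $\theta_i=(\lambda_i-\lambda_{i^*})/2\geq\lambda_i$. Then $\sU\subseteq\Bun^{\leq\theta}$, and a reduction of a point of $\sU$ that is tight for $\theta$ is tight for $\theta'$. Hence $\sU$ is of type $\theta$.
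\end{proof}

\begin{cor}\label{stable}
If $s_i(\cE)+s_{i^*}(\cE)<0$ for all $i$, then $\cE$ lies in an open substack with a separated adequate moduli space.
\end{cor}
\begin{proof}
Put $\theta_i=(s_i(\cE)-s_{i^*}(\cE))/2$. Then $\cE$ lies in the quasi-compact open substack $\sU=\{s_i<\theta_i\text{ for all }i\}$. Let $\overline{\sU}$ be its rigidification by the maximal central torus of $G$ \cite[Theorem 5.1.5]{ACV03}. The diagonal of $\overline\sU$ is affine, and it is proper by the last assertion of Lemma \ref{ext}. So $\overline\sU$ is separated with finite inertia. By the Keel--Mori theorem it has a separated adequate moduli space \cite[Theorem 8.3.2]{Alp14}. This is also an adequate moduli space of $\sU$, since $\sU\to\overline\sU$ is a gerbe banded by a torus.
\end{proof}

\section{Separated moduli spaces}\label{s3}
In this section we prove the following bound, valid for every genus and characteristic, and deduce Theorem \ref{A} from it.

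\begin{thm}\label{bound}
Let $i\in I$, and let $a\in\Lambda_i$ be positive. There is an open substack of $\Bun_G^d$ that admits a separated adequate moduli space and contains a bundle $\cE$ with $s_i(\cE)=a$ if and only if
\[
a<\beta_i:=\tfrac12(g-1)|\omega_i-\omega_{i^*}|^2 .
\]
\end{thm}

The plan is as follows. A violation of the bound forces another violation that is twice as large, which is absurd (\S\ref{up}). Below the bound, a suitably general $P_i$-bundle satisfies the hypothesis of Corollary \ref{stable} (\S\ref{con}).

Put $c=(\omega_i,\omega_{i^*})/|\omega_i|^2>0$, so that $\beta_i=(g-1)(1-c)|\omega_i|^2$. Up to exchanging $i$ and $i^*$, the cases with $i\neq i^*$ are the following.
\begin{equation}\label{tab}
\begin{array}{l|c|c|c|c}
\text{factor} & i & 1-c & \frac12|\omega_i-\omega_{i^*}|^2 & W\text{-orbit of }\omega_i-\omega_{i^*}\\ \hline
A_{n-1} & r<n/2 & \frac{n-2r}{n-r} & \frac{r(n-2r)}{n} & W\omega_{2r}\\
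D_n,\ n\geq5\text{ odd} & n & 2/n & 1/2 & W\omega_1\\
E_6 & 1 & 1/2 & 2/3 & W\omega_1\text{ or }W\omega_6\\
E_6 & 3 & 1/5 & 2/3 & W\omega_1\text{ or }W\omega_6
\end{array}
\end{equation}
For $E_6$ the last column holds because $\omega_1$ and $\omega_6$ are the only dominant weights of squared length $4/3$. For $l\neq i$, let $\varpi_l$ be the projection of $\omega_l$ orthogonal to $\omega_i$. These are the fundamental weights of $M_i$.

\subsection{The upper bound}\label{up}
\begin{lem}\label{exist}
Let $i\neq i^*$, and let $a\in\Lambda_i$ satisfy $a>0$ and $a\geq\beta_i$. Then a general point of $\Bun^a_{P_i}$ has a reduction to $P_{\{i,i^*\}}$ with $\deg_{i^*}\geq-a$.
\end{lem}
\begin{proof}
Write $a=t(1-c)|\omega_i|^2$, so that $t>0$ and $t\geq g-1$. Put $\varpi=\varpi_{i^*}=\omega_{i^*}-c\omega_i$. Since $|\varpi|^2=(1-c^2)|\omega_i|^2$, every reduction to $P_{\{i,i^*\}}$ satisfies
\begin{equation}\label{cong}
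\deg_\varpi+t|\varpi|^2=\deg_{i^*}+a\in\Z .
\end{equation}

Suppose first that the simple factor of $M_i$ containing $\alpha_{i^*}$ is of type $A$. The $P_i$-bundle induces a projective bundle $\mathbf P(\mathcal V)$, and the reductions in question are the subbundles $\mathcal A\subseteq\mathcal V$ of a certain rank. For these
\[
\deg_\varpi=-\big(\mu(\mathcal V/\mathcal A)-\mu(\mathcal A)\big)|\varpi|^2 .
\]
By \eqref{cong} there are bundles $\mathcal A_1$ of that rank and $\mathcal A_2$ with $\mu(\mathcal A_2)-\mu(\mathcal A_1)=t$, such that $\mathcal A_1\oplus\mathcal A_2$ has the rank and degree of $\mathcal V$. We can choose them with $\Ext^1(\mathcal A_1,\mathcal A_2)=0$. For $g\geq2$ this is Hirschowitz's theorem that a general pair with $\chi(\mathcal A_1,\mathcal A_2)\geq0$ has vanishing $\Ext^1$ \cite[Theorem A.7]{Hof10a}. For $g\leq 1$ it follows from $t>0$: take semistable bundles if $g=1$, and sums of line bundles with degrees differing by at most $1$ if $g=0$.

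The morphism from the stack of extensions to the stack of vector bundles is then smooth at $\mathcal A_1\oplus\mathcal A_2$, hence dominant. By Lemma \ref{spec}, $\mathcal V$ has a subbundle of the required rank and of degree $\geq\deg\mathcal A_1$. This is the desired reduction.

Up to symmetry, the only remaining case is $E_6$ with $i=1$, where the factor is $D_5$ and $a=2t/3$. Choose standard coordinates $\epsilon_1,\dots,\epsilon_5$ for $D_5$ with
\[
\varpi=\epsilon_1,\qquad \alpha_1=\tfrac34\omega_1-\tfrac12(\epsilon_1+\dots+\epsilon_5).
\]
Lift $d$ to a cocharacter $\nu$ of $T$ with $\langle\omega_1,\nu\rangle=a$ and $\langle\omega_6,\nu\rangle=-a$, and put $\nu_l=\langle\epsilon_l,\nu\rangle$. Then $\nu_1=-t$. Pairing $\nu$ with roots shows that
\[
t\pm\nu_l\in\Z\quad(l\geq2),\qquad t-\tfrac12(\nu_2+\dots+\nu_5)\in\Z .
\]
After adding coroots of the subsystem $D_4$ we may thus assume that $\nu_2=\dots=\nu_5=0$ if $t\in\Z$, and that $\nu_2,\dots,\nu_5\in\{\pm\frac12\}$ otherwise.

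The weights $-\epsilon_1\pm\epsilon_l$ of $\mathrm{Lie}(P_1)/\mathrm{Lie}(P_{\{1,6\}})$ now take values $\geq\lfloor t\rfloor\geq g-1$ on $\nu$. So for a general $T$-bundle of degree $\nu$, the vector bundle associated to this representation has $H^1=0$. At that point $\Bun_{P_{\{1,6\}}}\to\Bun_{P_1}$ is smooth. Its component, on which $\deg_6=-a$, therefore dominates $\Bun_{P_1}^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}, only if part]
Let $\sU\neq\emptyset$ have a separated adequate moduli space. It is of type $\theta$ for a finite $\theta$ by Remark \ref{nec} and Proposition \ref{S}. Let $\lambda_j\leq\theta_j$ be the maximum of $s_j$ on $\sU$. Call $j$ \emph{bad} if $\lambda_j>0$ and $\lambda_j\geq\beta_j$. We must show that no index is bad.

Otherwise, choose a bad $i$ with $a:=\lambda_i$ maximal. Since $\theta_i>0$ we have $i\neq i^*$. Put $J=\{i,i^*\}$. As $\Bun^a_{P_i}$ is irreducible, Lemma \ref{exist} gives a point of $\sU$ with a $P_J$-reduction $\cP$ satisfying
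\[
a=\deg_i\cP\leq\theta_i,\qquad -a\leq\deg_{i^*}\cP\leq-\theta_i .
\]
So $\cP$ is tight with degrees $(a,-a)$, and $\gr(\cP)\in\sU$.

By \eqref{tab} we can write $\omega_i-\omega_{i^*}=w\omega_j$ with $w\in W$. This is a rational character of $M_J$, so $M_J\subseteq wP_jw^{-1}$. Hence $\gr(\cP)$ has a $P_j$-reduction of degree $2a$, and $\lambda_j\geq2a$. On the other hand
\[
\beta_j\leq\max\{0,(g-1)|\omega_j|^2\}=\max\{0,2\beta_i\}\leq2a .
\]
So $j$ is bad and $\lambda_j>\lambda_i$, a contradiction.
\end{proof}

\subsection{Construction of unstable examples}\label{con}
Fix $i\neq i^*$. For $l\neq i$ let $Q_l=M_i\cap P_l$. The sum of the roots in its unipotent radical is $c_l\varpi_l$ for some $c_l>0$. Put
\[
\delta_l=\frac{\dim M_i/Q_l}{c_l}>0,\qquad \ell(\mu)=\sum_{l\neq i}\delta_l\langle\mu,\alpha_l^\vee\rangle .
\]
For the $l$-th node of a factor $A_{n-1}$ of $M_i$ we have $\delta_l=l(n-l)/n$. For a factor $D_5$ the values are $1,\frac{13}7,\frac52,\frac54,\frac54$.

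Let $\mu\in W\omega_j$ be dominant for $M_i$. Then $\ell(\mu)\geq0$. Equality holds only if $\mu$ is a multiple of $\omega_i$, that is, if $(j,\mu)=(i,\omega_i)$ or $(j,\mu)=(i^*,-\omega_i)$.

\begin{lem}\label{roots}
If $\mu\in W\omega_j$ and $\mu'\in W\omega_{j^*}$ are dominant for $M_i$, then
\[
(1-c)(\mu+\mu',\omega_i)\leq\ell(\mu)+\ell(\mu').
\]
\end{lem}
\begin{proof}
The left side vanishes unless $i$ and $j$ belong to the same factor. By symmetry it suffices to go through \eqref{tab}. Put $\Psi(\mu)=(1-c)(\mu,\omega_i)-\ell(\mu)$.

\emph{Type $A_{n-1}$.} Put $q=n-r$. Modulo $(1,\dots,1)$ we have $\mu=(1^x,0^{r-x},1^y,0^{q-y})$, and similarly for $\mu'$, with $x+y+x'+y'=n$. Then $u:=(\mu+\mu',\omega_r)=x+x'-r\leq r$ and $y+y'=q-u$. We may assume $u>0$. Since $q-y\geq u$ and $q-y'\geq u$,
\[
\ell(\mu)+\ell(\mu')\geq\frac{y(q-y)+y'(q-y')}q\geq\frac{u(q-u)}q\geq\frac{u(q-r)}{q}=(1-c)u .
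\]

\emph{Type $D_n$.} If $j\leq n-2$, then $j^*=j$ and $\mu=(1^x,0^{n-j},(-1)^y)$, so
\[
n\Psi(\mu)=x-y-x(n-x)-y(n-y)\leq0 .
\]
Otherwise $\mu=((\frac12)^{n-y},(-\frac12)^y)$, with $y$ even for $j=n$ and odd for $j=n-1$. Then $n\Psi(\mu)=n/2-y(n+1-y)$. Thus $\Psi\leq\frac12$ for $j=n$ and $\Psi\leq-\frac12$ for $j=n-1$.

\emph{Type $E_6$.} The number $x=(\mu,\omega_i)$ lies in $(\omega_j,\omega_i)-\Z_{\geq0}$, and
\[
\big((\omega_j,\omega_1)\big)_j=\big(\tfrac43,1,\tfrac53,2,\tfrac43,\tfrac23\big),\qquad
\big((\omega_j,\omega_3)\big)_j=\big(\tfrac53,2,\tfrac{10}3,4,\tfrac83,\tfrac43\big).
\]
So $\Psi\leq\frac23$ for $j=i$. We show that $\Psi\leq-\frac23$ for $j=i^*$ and $\Psi\leq0$ for $j\neq i,i^*$. As $\Psi(-\omega_i)=-\frac23$, we may assume $\ell(\mu)>0$.

For $i=1$ we have $\ell(\mu)\geq1$, so $\Psi(\mu)\leq x/2-1$, which suffices.

For $i=3$ the Levi subgroup has type $A_1\times A_4$ and $\Psi(\mu)=x/5-\ell(\mu)$. The projection $\bar\mu$ of $\mu$ orthogonal to $\omega_3$ has $|\bar\mu|^2=|\omega_j|^2-\frac3{10}x^2$. If $\ell(\mu)<\frac65$, then $\bar\mu$ is one of $\varpi_1,\varpi_2,\varpi_6,2\varpi_1$, so
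\[
(\ell(\mu),|\bar\mu|^2)\in\{(\tfrac12,\tfrac12),(\tfrac45,\tfrac45),(1,2)\}.
\]
For $j=1,2,6$ we get $x/5\leq\frac25<\ell(\mu)$. For $j=4$ we have $|\omega_4|^2=6$ and $|x|\leq4$, so $|\bar\mu|^2\geq\frac65$ and $\ell(\mu)\geq1>x/5$. For $j=5$ the values $x=\frac83,\frac53,\dots,-\frac73$ give $|\bar\mu|^2=\frac65,\frac52,\frac{16}5,\frac{33}{10},\frac{14}5,\frac{17}{10}$. Hence $\ell(\mu)\geq\frac65$ and $\Psi(\mu)\leq\frac8{15}-\frac65=-\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}, if part]
Since $0<a<\beta_i$, we have $g\geq2$ and $i\neq i^*$.

\emph{Step 1: the bundle.} By Riemann--Roch, the stack of $Q_l$-reductions with $\deg_{\varpi_l}=e$ of points of $\Bun^a_{M_i}$ has dimension
\[
\dim\Bun_{M_i}^a-c_le-(g-1)\dim M_i/Q_l .
\]
It is representable over $\Bun_{M_i}^a$, so it is not dominant if $e>-(g-1)\delta_l$. Only finitely many such $e$ occur over a quasi-compact open substack. Hence there is $\cF\in\Bun^a_{M_i}(k)$ such that, for all $l\neq i$,
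\begin{equation}\label{gen}
\deg_{\varpi_l}\leq-(g-1)\delta_l\quad\text{for every $Q_l$-reduction of }\cF .
\end{equation}

Let $\mathfrak n$ be the vector group quotient of the unipotent radical of $P_i$ whose weights are the roots $\alpha$ with $(\alpha,\omega_i)=1$. The bundle $\mathfrak n_\cF$ has slope $a/|\omega_i|^2<g-1$, so $H^1(C,\mathfrak n_\cF)\neq0$. Since $C$ is a curve, a non-zero class lifts to a $P_i$-bundle $\cP$ with Levi quotient $\cF$. Then $\cP$ has no reduction to $M_i$. Let $\cE$ be the induced $G$-bundle.

\emph{Step 2: its reductions.} Let $\cQ$ be a $P_j$-reduction of $\cE$. By the Bruhat decomposition over $k(C)$, there is a generic trivialization of $\cP$ in which $\cQ$ is the coset $wP_j$, where $\mu=w\omega_j$ is dominant for $M_i$. This trivialization determines a $B$-reduction $\cP_B$ of $\cP$.

The sum of the weight spaces of $V_j$ with weights $\geq m\mu$ is $B$-stable, and it has the character $m\mu$ as a quotient. The Pl\"ucker line of $\cQ$ lies in the corresponding subbundle and maps non-trivially to the corresponding line bundle. Together with \eqref{gen} this gives
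\begin{equation}\label{est}
\deg_j\cQ\leq\deg_\mu\cP_B\leq a\frac{(\mu,\omega_i)}{|\omega_i|^2}-(g-1)\ell(\mu).
\end{equation}
Taking $j=i$ shows that $s_i(\cE)=a$.

Let $\cQ'$ be a $P_{j^*}$-reduction of $\cE$, with weight $\mu'$. By \eqref{est} and Lemma \ref{roots},
\[
\deg_j\cQ+\deg_{j^*}\cQ'\leq(g-1)\Big(\frac a{\beta_i}-1\Big)\big(\ell(\mu)+\ell(\mu')\big)\leq0 .
\]
Suppose the sum is $0$. Then $\ell(\mu)=\ell(\mu')=0$. After exchanging $\cQ$ and $\cQ'$ if necessary, we have $j=i^*$, $\mu=-\omega_i$ and $\deg_{i^*}\cQ=-a$. The Pl\"ucker line of $\cQ$ then maps isomorphically onto the lowest weight quotient of $V_{i^*,\cP}$. So $\cQ$ lies everywhere in the open $P_i$-orbit $P_i/M_i\subseteq G/P_{i^*}$. This is a reduction of $\cP$ to $M_i$, a contradiction.

Thus $s_j(\cE)+s_{j^*}(\cE)<0$ for all $j$, and Corollary \ref{stable} applies.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
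The semistable locus has a quasi-projective adequate moduli space \cite{GLSS08}. An open substack with a Zariski-locally separated adequate moduli space is a union of open substacks with separated ones. Let $a_i$ be the least positive element of $\Lambda_i$. By Theorem \ref{bound}, both versions of maximality fail exactly when $a_i<\beta_i$ for some $i$. This forces $i\neq i^*$, and we read off the cases from \eqref{tab}.
\begin{itemize}
\item For $A_2$ we have $\beta_i=(g-1)/3$, and for $E_6$ we have $\beta_i=2(g-1)/3$. In both cases the least $a_i$ with $i\neq i^*$ is $1$ if $\bar d=0$ and $\frac13$ otherwise.
\item For $A_3$ and for $D_n$ with $n$ odd we have $\beta_i=(g-1)/2$. The least $a_i$ with $i\neq i^*$ is the reciprocal of the order of $\bar d\in\Z/4$.
\item For $A_{n-1}$ with $n\geq5$ and $\bar d\neq0$ we have $\min(a_1,a_{n-1})\leq\frac12<\frac{n-2}n$, so the condition is $g\geq2$.
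\item For $A_{n-1}$ with $n\geq5$ and $\bar d=0$ the condition is $n<(g-1)\max_rr(n-2r)$. The maximum is $3,4,6,8$ for $n=5,6,7,8$, and it is at least $2n-8>n$ for $n\geq9$.
\end{itemize}
This is the table of Theorem \ref{A}. \qed

\section{The classification}\label{s4}
In this section we prove Theorems \ref{C} and \ref{B}. We begin with the local condition used in the introduction.

\begin{defn}\label{adm}
A \emph{chart} is an \'etale morphism $f:\sW=[\Spec A/H]\to\Bun_G^d$, with $H$ reductive, that induces isomorphisms on all stabilizers. A bundle $\cE\in\Bun_G^d(k)$ is \emph{admissible} if it is the image of a closed point of a chart. It is \emph{$\theta$-polystable} if it is admissible, lies in $\Bun^{\leq\theta}$, and its tight $P_i$-reductions are exactly its split ones for every $i$.
\end{defn}

A \emph{filtration} of a point is a morphism from $\Theta$ sending $1$ to that point. By the Hilbert--Mumford theorem \cite[Theorem 1.4]{Kem78}, every $k$-point of $\sW$ has a filtration sending $0$ to a closed point. If $\sU\to U$ is an adequate moduli space, then the stacks $\sU\times_UV$ of Remark \ref{nec} are charts. So the closed points of $\sU$ are admissible, and every $k$-point of $\sU$ has a reduction whose $\gr$ is the unique closed point in its fiber over $U$.

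\subsection{Proof of Theorem \ref{C}}
\begin{lem}\label{sat}
Let $\sU'\subseteq\sU$ be open substacks of the same type $\theta$, and let $\sU\to U$ be an adequate moduli space. Then $\sU'$ is the preimage of an open subspace of $U$.
\end{lem}
\begin{proof}
Let $\cE\in\sU'(k)$, and choose a reduction whose $\gr$ is the closed point of the fiber through $\cE$. It is tight by (T2) for $\sU$. So the closed point lies in $\sU'$ by (T1), and hence so does the whole fiber. The lemma follows since $\sU\to U$ is closed.
\end{proof}

We now shrink charts, in the manner of \cite[\S4]{AHLH23}.

\begin{lem}\label{chart}
Every $\theta$-polystable bundle $\cE$ lies in the image of a chart whose image is of type $\theta$ and whose closed points map to $\theta$-polystable bundles.
\end{lem}
\begin{proof}
Choose a chart $f:\sW=[\Spec A/H]\to\Bun_G^d$ and a closed point $w_0$ over $\cE$. Any closed subset not containing $w_0$ can be removed by inverting an invariant function that does not vanish at $w_0$. This does not change the filtrations of the remaining points. In particular we may assume $f(\sW)\subseteq\Bun^{\leq\theta}$.

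The stack of filtrations $\Filt(\sW)$ is the disjoint union of the stacks $[(\Spec A)^+_\zeta/P_\zeta]$. Here $\zeta$ runs over the dominant cocharacters of $H$, with parabolic subgroup $P_\zeta$ and closed attracting locus $(\Spec A)^+_\zeta$. The morphism $\Filt(f)$ is \'etale, since $f$ is representable and \'etale. See \cite[\S\S1.3--1.4]{HL14} for both facts.

The attracting locus depends only on the signs of $\zeta$ on the weights of finitely many generators of $A$. So the images in $\sW$ of the connected components of $\Filt(\sW)$ are finitely many closed subsets. Remove those that miss $w_0$. As $w_0$ is closed, its filtrations induce split, hence tight, reductions of $\cE$. Tightness is locally constant, so now \emph{every filtration in $\sW$ induces a tight reduction}.

Fix a dominant cocharacter defining $P_i$, and use it to view $\Bun_{P_i}$ as an open and closed substack of $\Filt(\Bun_G)$. Its preimage in $\Filt(\sW)$ is \'etale over $\sW\times_{\Bun_G}\Bun_{P_i}$. So the reductions that lift to filtrations in $\sW$ form an open substack of this fiber product. It contains all split reductions. Indeed, the filtration attached to a split reduction factors through a residual gerbe, and $f$ is an isomorphism on residual gerbes.

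By Lemma \ref{spec}, the tight $P_i$-reductions that do not lift have closed image in $\sW$. This image misses $w_0$, and we remove it. Now \emph{every tight $P_i$-reduction lifts}.

This gives (T1) for $f(\sW)$. Split reductions lift and are therefore tight, which is (T2). If $w\in\sW$ is closed, a tight $P_i$-reduction of $f(w)$ lifts to a filtration of $w$, and so it is split. Thus $f(w)$ is $\theta$-polystable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\sV^\theta$ be the union of the images of all charts as in Lemma \ref{chart}. It is open and of type $\theta$. By the Hilbert--Mumford theorem, each of its $k$-points has a reduction with $\theta$-polystable $\gr$. Conversely, every bundle with such a reduction lies in $\sV^\theta$ by openness.

A finite union $\sU$ of these images is of type $\theta$, so it is $\Theta$-reductive by Proposition \ref{theta}. Each closed point of $\sU$ is the image of a closed point of a chart, so $\sU$ is locally reductive. The charts have adequate moduli spaces, hence unpunctured inertia. They are \'etale over $\sU$ and their inertia is pulled back from $\sU$, so $\sU$ has unpunctured inertia as well. By Theorem \ref{ahlh}, $\sU$ has an adequate moduli space.

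By Lemma \ref{sat} these spaces glue along open immersions to an adequate moduli space $\sV^\theta\to V^\theta$. If $\theta$ is finite, then $V^\theta$ is separated by Lemma \ref{open}, Proposition \ref{S} and Theorem \ref{ahlh}. Every open subspace of $V^\theta$ is an adequate moduli space of its preimage.

Conversely, let $\sU\to U$ be an adequate moduli space of an open substack. By Remark \ref{nec} and Propositions \ref{theta} and \ref{S}, $\sU$ is of some type $\theta$, which we can take to be finite if $U$ is separated. A closed point of $\sU$ is admissible, its tight reductions are split by (T1), and its split reductions are tight by (T2). So it is $\theta$-polystable. Hence $\sU\subseteq\sV^\theta$, and Lemma \ref{sat} applies.

Finally, let $\sigma_i$ be the value of $s_i$ at the generic point of $\Bun_G^d$. If $\sV^\theta\neq\emptyset$, then every finite $\theta_i$ lies in $[\sigma_i,-\sigma_{i^*}]$. Moreover $\sV^\theta$ depends only on how each $\theta_i$ compares with the elements of $\Lambda_i$. This leaves finitely many possibilities.
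\end{proof}

\subsection{The vector bundles case}
Following \cite{FHWZ25}, a vector bundle is \emph{polysimple} if it is a direct sum of simple bundles, any two of which are isomorphic or have no non-zero morphisms between them. Equivalently, its endomorphism algebra is semisimple. By \cite[Theorem 2.3]{FHWZ25} this holds if and only if its automorphism group is geometrically reductive.

\begin{prop}\label{gl}
In any characteristic, a vector bundle is admissible if and only if it is polysimple.
\end{prop}
\begin{proof}
Closed points of charts have geometrically reductive stabilizers \cite[Proposition 9.3.4]{Alp14}. Conversely, suppose that $S=\mathrm{End}(\cE)$ is semisimple, and put $H=S^\times$.

For $e\gg0$ let $Q$ be the Quot scheme of quotients of $H^0(\cE(e))\otimes\mathcal O_C(-e)$, and let $q\in Q$ be the smooth $H$-fixed point given by $\cE$. For $e'\gg0$, embed $Q$ in the Grassmannian of quotients of $H^0(\cE(e))\otimes H^0(\mathcal O_C(e'))$. The point $q$ becomes a surjection of $S$-modules, say with kernel $N'$ and target $N''$. An $S$-linear splitting gives an $H$-stable affine neighbourhood $L=\mathrm{Hom}_k(N',N'')$ of $q$ in the Grassmannian, with origin $q$.

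The inclusion $T_qQ\subseteq L$ and the surjection $T_qQ\to\Ext^1(\cE,\cE)$ are maps of $S$-bimodules. As $S\otimes S^{\mathrm{op}}$ is semisimple, the kernel of the second map has a bimodule complement $L'$ in $L$. Then $Y=Q\cap L'$ is affine and $H$-stable. The intersection is transversal at $q$, and $T_qY\cong\Ext^1(\cE,\cE)$. After inverting an invariant function we thus get a representable \'etale morphism $[Y/H]\to\Bun_{\GL_n}$ that sends the closed point $q$ to $\cE$.

This morphism induces open immersions on stabilizers. They are isomorphisms, because automorphism groups of vector bundles are connected.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $\theta$ be finite. By Lemma \ref{open} and Proposition \ref{S}, the stack $\Bun_G^{d,\theta}$ is open, quasi-compact, $\Theta$-reductive and S-complete. Its closed points therefore have geometrically reductive stabilizers \cite[Proposition 3.47]{AHLH23}. So for $G=\GL_n$ it is locally reductive by Proposition \ref{gl}. In both cases of the theorem, Theorem \ref{ahlh} gives a separated adequate moduli space $M^\theta$, and every open subspace of $M^\theta$ is a separated adequate moduli space of its preimage.

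Conversely, an open substack with a separated adequate moduli space is of type $\theta$ for some finite $\theta$, by Remark \ref{nec} and Proposition \ref{S}. It is contained in $\Bun_G^{d,\theta}$ by Lemma \ref{open}, and it is the preimage of an open subspace of $M^\theta$ by Lemma \ref{sat}. \qed

\end{document}
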